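# Entropy-penalized transport between arbitrary measures is smooth and positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Riemannian manifold, we study the curve of probability measures that minimizes kinetic energy plus time-integrated relative entropy between two given marginals. For $L^1$ marginals, Bocchi and Porretta proved that the minimizer is a locally bounded weak solution of the optimality system, positive almost everywhere. They obtained smoothness for strictly positive Lipschitz marginals. We remove every assumption on the marginals: in all dimensions, and for any two probability measures, the minimizer is everywhere positive at intermediate times and as smooth as the reference measure allows. We prove two-sided density bounds that are independent of the marginals and have essentially optimal exponents. We also prove interior $C^\alpha$ estimates on the potential, for every $\alpha<1$, that are uniform as the entropy parameter vanishes.

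## 1. Introduction

### 1.1 The problem

Let $M$ be a smooth, compact, connected, oriented Riemannian manifold without boundary, with dimension $n$, distance $d$ and diameter $D$. Let $V$ be Lipschitz, $\nu=e^{-V}dx$, $\varepsilon,T>0$ and $Q=(0,T)\times M$. We write $\mathcal H(\mu|\nu)$ for the relative entropy. It satisfies $\mathcal H(\mu|\nu)\ge-\log\nu(M)$.

A pair $(\mu,w)$ is *admissible* if $\mu\in C([0,T];\mathcal P(M))$, $\int_0^T\!\int|w|^2d\mu\,dt<\infty$, and

$$\int f(t)\,d\mu(t)-\int f(s)\,d\mu(s)=\int_s^t\!\!\int(f_t+w\cdot\nabla f)\,d\mu\qquad\big(f\in C^1(Q),\ 0<s<t<T\big).\tag{1.1}$$

We use the standard consequence of (1.1) (see [AG])

$$W_2^2(\mu(s),\mu(t))\le(t-s)\int_s^t\!\!\int|w|^2d\mu.\tag{1.2}$$

Given $m_0,m_1\in\mathcal P(M)$, we minimize

$$\mathcal F_\varepsilon(\mu,w)=\int_0^T\!\!\int\tfrac12|w|^2d\mu\,dt+\varepsilon\int_0^T\mathcal H(\mu(t)|\nu)\,dt$$

over admissible pairs with $\mu(0)=m_0$ and $\mu(T)=m_1$. The optimality system is

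$$\phi_t+\tfrac12|\nabla\phi|^2=\varepsilon(\log m+V),\qquad m_t+\operatorname{div}(m\nabla\phi)=0.\tag{1.3}$$

The function $u$ of [BP] is $-\phi$.

A *solution* is a pair $\phi\in C^1(Q)$, $m\in C(Q)$ such that each $m(t)$ is a strictly positive probability density, the first equation holds pointwise, and $(m,\nabla\phi)$ satisfies (1.1). Nothing is assumed about the behaviour as $t\to0$ or $t\to T$.

### 1.2 Previous results

Lions [L] observed that systems such as (1.3) reduce to a quasilinear elliptic equation in space-time. Munoz [M1] and Porretta [P] used this to obtain classical solutions for strictly positive data. Interior upper bounds on $m$ in Euclidean settings were proved by Lavenant and Santambrogio [LS] and in [P]. The bound in [P] has the form $K(t^{-q}+(T-t)^{-q})$ for some $q>0$.

The best result I know in general dimension is due to Bocchi and Porretta [BP, Theorem 1.1]. For $V\in W^{2,\infty}$ and $m_0,m_1\in L^1(M)$, the minimizer is the unique weak solution of (1.3), where the first equation is relaxed to an inequality. They show that $m>0$ almost everywhere, that $\phi$ and $m$ are locally bounded, and that the traces of $\phi$ are integrable against the marginals. They prove smoothness when $m_0,m_1$ are Lipschitz and strictly positive. Their Theorem 1.2 gives weak convergence to the Wasserstein geodesic as $\varepsilon\to0$, with error $O(\varepsilon|\log\varepsilon|)$ in the minimal value.

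For marginals that vanish somewhere, positivity and smoothness were proved in dimension one by Cardaliaguet, Munoz and Porretta [CMP, Section 5]. They treat continuous marginals on the circle, and on the line under additional symmetry and monotonicity assumptions. The more recent papers [M2] and [GU] concern power couplings in dimension one and weak solutions, respectively. To my knowledge, for $n\ge2$ and vanishing marginals, neither continuity of $m$ nor a local positive lower bound was known.

### 1.3 New results

**Theorem 1.** *Let $V$ be Lipschitz and let $m_0,m_1\in\mathcal P(M)$ be arbitrary.*

**(a)** *There is a solution $(\phi,m)$ such that $m(t)\to m_0$ weakly as $t\to0$ and $m(t)\to m_1$ weakly as $t\to T$. It is unique up to adding a constant to $\phi$, and $(m,\nabla\phi)$ is the unique minimizer of $\mathcal F_\varepsilon$. In particular, the optimal density is continuous and positive everywhere in $Q$.*

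**(b)** *We have $\phi\in W^{2,p}_{\rm loc}(Q)$ and $m\in W^{1,p}_{\rm loc}(Q)$ for all $p<\infty$. If $V\in C^{k,\alpha}$ with $k\ge1$ and $0<\alpha<1$, then $\phi\in C^{k+1,\alpha}_{\rm loc}(Q)$ and $m\in C^{k,\alpha}_{\rm loc}(Q)$.*

**(c)** *The limits $\phi_0=\lim_{t\to0}\phi(t,\cdot)$ and $\phi_T=\lim_{t\to T}\phi(t,\cdot)$ exist at every point, in the extended reals. They belong to $L^1(m_0)$ and $L^1(m_1)$ respectively, and $\min\mathcal F_\varepsilon=\int\phi_T\,dm_1-\int\phi_0\,dm_0$.*

**(d)** *Every solution arises in this way. The map $(m_0,m_1)\mapsto\phi$ is a homeomorphism from $\mathcal P(M)^2$ onto the set of solutions modulo constants, with the $C^1_{\rm loc}(Q)$ topology.*

Under the hypotheses of [BP], parts (a) and (c) show that $(-\phi,m)$ is their weak solution. That solution is therefore always classical.

For the quantitative bounds, set
$$\sigma=\sigma(t)=\min\{1,\ \sqrt\varepsilon\,t,\ \sqrt\varepsilon\,(T-t)\}.$$

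**Theorem 2.** *Let $(\phi,m)$ be any solution.*

**(a)** *With $C$ depending only on $M$ and $\|V\|_{W^{1,\infty}}$,*
$$\exp(-C\sigma^{-4})\le m\le C\sigma^{-n},\qquad|\phi_t|+|\nabla\phi|^2\le C\varepsilon\sigma^{-4}.$$

**(b)** *If $V\in W^{2,\infty}$ and $\delta>0$, then, with $C_\delta$ depending only on $\delta$, $M$ and $\|V\|_{W^{2,\infty}}$,*
$$m\ge\exp(-C_\delta\sigma^{-2-\delta}),\qquad|\phi_t|+|\nabla\phi|^2\le C_\delta\,\varepsilon\sigma^{-2-\delta}.$$

**(c)** *The exponents $n$ and $2$ cannot be lowered. Let $V\in W^{2,\infty}$. If $m_0$ is a Dirac mass, then $\max m(t)\ge c\,t^{-n}|\log t|^{-n/2}$ for small $t$. If $\operatorname{supp}m_0\ne M$, then no bound $m\ge\exp(-Ct^{-2+\delta})$ with $\delta>0$ holds near $t=0$.*

I do not know whether (b) holds with $\delta=0$.

**Theorem 3.** *Fix $T$ and $m_0,m_1\in\mathcal P(M)$. For $\varepsilon\le1$, let $(\phi_\varepsilon,m_\varepsilon)$ be the solution, normalized by $\phi_\varepsilon(T/2,x_0)=0$ at a fixed point $x_0$.*

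**(a)** *With $C$ independent of $\varepsilon$ and of the marginals,*
$$-C\varepsilon\le\min\mathcal F_\varepsilon-\frac{W_2^2(m_0,m_1)}{2T}\le\frac{nT}2\,\varepsilon|\log\varepsilon|+C\varepsilon.$$
*The constant $nT/2$ is optimal. If at least one marginal is absolutely continuous, the difference is $o(\varepsilon|\log\varepsilon|)$.*

**(b)** *If $V\in W^{2,\infty}$, then for every $\alpha<1$ the functions $\phi_\varepsilon$ are bounded in $C^\alpha_{\rm loc}(Q)$, uniformly in $\varepsilon$ and in the marginals. Every sequence $\varepsilon\to0$ has a subsequence along which $m_\varepsilon$ converges in $C([0,T];\mathcal P(M))$ to a Wasserstein geodesic $\mu$, and $\phi_\varepsilon\to\phi$ locally uniformly. For $0<s<t<T$, the functions $\phi(s),\phi(t)$ are optimal Kantorovich potentials between $\mu(s)$ and $\mu(t)$ for the cost $d^2/(2(t-s))$.*

### 1.4 Method and quoted results

The main difficulty is an interior gradient bound where $m$ is small. We obtain it from a two-point maximum principle, in the tradition of Ishii and Lions [IL], Cranston [Cr], and Andrews and Clutterbuck [AC]. At a two-point maximum, both gradients are tangent to the geodesic joining the points. The unbounded part of the elliptic operator then only slides the points along that geodesic, and it produces no curvature error.

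Besides textbook facts, we use one existence result.

**Smooth data** [BP, Theorems 1.1(iii) and 5.4]. *If $V,m_0,m_1$ are smooth and $m_0,m_1>0$, there is a solution that is smooth in $Q$, with $m$ continuous on $\overline Q$, $m(0)=m_0$ and $m(T)=m_1$.*

Throughout, we write
$$h=\phi_t+\tfrac12|\nabla\phi|^2=\varepsilon\log\frac{dm}{d\nu}.$$
We also consider solutions on other time intervals. For $\kappa>0$, the rescaling

$$\tilde\phi(t,x)=\kappa\,\phi(t_0+\kappa t,x),\qquad\tilde m(t,x)=m(t_0+\kappa t,x),\qquad\tilde\varepsilon=\kappa^2\varepsilon\tag{1.4}$$

maps solutions to solutions and preserves the quantity $(|\phi_t|+|\nabla\phi|^2)/\varepsilon$.

## 2. A one-sided estimate, traces and uniqueness

The first lemma is proved by averaging over a family of curves. Related arguments appear in [CG] and [BP, Lemma 5.2].

**Lemma 4.** *There is $C_0\ge n$, depending only on $M$ and $\|V\|_\infty$, such that every solution satisfies, for $s<t$,*

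$$\phi(t,x)-\phi(s,y)\le\frac{d(x,y)^2}{2(t-s)}+\Omega(t-s),\qquad\Omega(\tau)=\varepsilon\tau\Big(C_0+n\log_+\frac1{\sqrt\varepsilon\,\tau}\Big).\tag{2.1}$$

Note that $\Omega$ is nondecreasing and $\Omega(0+)=0$.

*Proof.* Fix $r_0>0$ smaller than the injectivity radius, and put $\tau=t-s$. Let $c:[0,1]\to M$ be a minimizing geodesic from $y$ to $x$, with a parallel orthonormal frame $e_i$. For $\xi\in\mathbb R^n$ with $|\xi|\le r_0$, set
$$c_\xi(\theta)=\exp_{c(\theta)}\Big(\theta(1-\theta)\sum_i\xi_ie_i(\theta)\Big).$$
The energy $\int_0^1|\dot c_\xi|^2$ is a smooth function of $\xi$ and of the data $(c(0),\dot c(0),e_i(0))$, which range over a compact set. Its $\xi$-gradient vanishes at $0$, because $c$ is a geodesic. Hence $\int_0^1|\dot c_\xi|^2\le d(x,y)^2+C|\xi|^2$.

Choose $\xi$ uniformly in the ball of radius $\rho=r_0\min\{1,\sqrt\varepsilon\,\tau\}$. The law $\pi_\theta$ of $c_\xi(\theta)$ has density at most $C(\theta(1-\theta)\rho)^{-n}$ with respect to $\nu$. Since $\int e^{h/\varepsilon}d\nu=1$ at each time, Jensen's inequality gives
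$$\int h(s+\theta\tau,\cdot)\,d\pi_\theta\le\varepsilon\log\big(C(\theta(1-\theta)\rho)^{-n}\big).$$
By Young's inequality,
$$\frac d{d\theta}\phi(s+\theta\tau,c_\xi(\theta))\le\tau h+\frac{|\dot c_\xi|^2}{2\tau}.$$
Integrate in $\theta$, average in $\xi$, and use $\rho^2/\tau\le r_0^2\varepsilon\tau$. ∎

Put $J(t)=\int\phi(t)\,dm(t)$. Taking $f=\phi$ in (1.1) gives

$$J(t)-J(s)=\int_s^t\Big(\int\tfrac12|\nabla\phi|^2dm+\varepsilon\mathcal H(m|\nu)\Big)\ \ge\ -\varepsilon(t-s)\log\nu(M).\tag{2.2}$$

**Lemma 5.** *Let $(\phi,m)$ be a solution on $(-6,6)\times M$ with $\varepsilon\le1$. After adding a constant, $|\phi|\le A$ on $[-4,4]\times M$, where $A\ge1$ depends only on $M$ and $\|V\|_\infty$.*

*Proof.* Integrating (2.1) against $m(-5)$ and against $m(5)$ gives $J(5)-C\le\phi(t,x)\le J(-5)+C$ for $|t|\le4$. By (2.2), $J(5)\ge J(-5)-C$. ∎

**Proposition 6.** *Let $(\phi,m)$ be any solution on $Q$. Then $m$ has weak limits $m_0,m_1$ at $t=0,T$, the pair $(m,\nabla\phi)$ is the unique minimizer for these marginals, and Theorem 1(c) holds. Moreover,*

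$$\mathcal F_\varepsilon(m,\nabla\phi)\le\frac{W_2^2(m_0,m_1)}{2T}+\Omega(T),\qquad W_2(m(s),m(t))\le C\sqrt{|t-s|},\tag{2.3}$$

*with $C=C(M,\|V\|_\infty,\varepsilon,T)$. Two solutions with the same marginals differ only by a constant in $\phi$.*

*Proof.* **Finite cost.** Integrating (2.1) against an optimal plan gives
$$J(t)-J(s)\le\frac{W_2^2(m(s),m(t))}{2(t-s)}+\Omega(t-s).$$
By (2.2) and $W_2\le D$, the kinetic energy on $(0,T)$ is bounded by a constant with the stated dependence. Now (1.2) gives the Hölder bound in (2.3), and hence the limits $m_0,m_1$. Letting $s\to0$ and $t\to T$ gives the first bound in (2.3). By (2.2), $J(0+)$ and $J(T-)$ exist and are finite.

**Traces.** By (2.1), $\phi(t,x)\le\phi(s,x)+\Omega(t)$ for $s<t$. So $\phi$ is bounded below on $(0,T/2]\times M$, and $\phi_0(x)=\lim_{s\to0}\phi(s,x)$ exists in $(-\infty,\infty]$. We claim that every admissible $(\mu,w)$ with $\mu(0)=m_0$ satisfies

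$$\lim_{t\to0}\int\phi(t)\,d\mu(t)=\int\phi_0\,dm_0.\tag{2.4}$$

Letting $s\to0$ in (2.1) and integrating against an optimal plan, we get
$$\int\phi(t)\,d\mu(t)\le\int\phi_0\,dm_0+\frac{W_2^2(m_0,\mu(t))}{2t}+\Omega(t).$$
The last two terms tend to $0$, by (1.2). Conversely, for fixed $t$,
$$\liminf_{s\to0}\int\phi(s)\,d\mu(s)\ge\lim_{s\to0}\int\phi(t)\,d\mu(s)-\Omega(t)=\int\phi(t)\,dm_0-\Omega(t).$$
Fatou's lemma as $t\to0$ completes the proof of (2.4). Taking $\mu=m$ shows that $\phi_0\in L^1(m_0)$. The symmetry $(\phi,m)(t)\mapsto(-\phi,m)(T-t)$ gives the same statements at $T$.

**Minimality.** Let $(\mu,w)$ be a competitor of finite cost. For almost every $t$,
$$\phi_t+w\cdot\nabla\phi=h+\tfrac12|w|^2-\tfrac12|w-\nabla\phi|^2,\qquad\int h\,d\mu=\varepsilon\mathcal H(\mu|\nu)-\varepsilon\mathcal H(\mu|m).$$
Take $f=\phi$ in (1.1) and use (2.4) at both ends. This yields
$$\mathcal F_\varepsilon(\mu,w)=\int\phi_T\,dm_1-\int\phi_0\,dm_0+\int_0^T\Big(\int\tfrac12|w-\nabla\phi|^2d\mu+\varepsilon\mathcal H(\mu|m)\Big)dt.$$
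The last integral is nonnegative, and it vanishes exactly when $\mu=m$ and $w=\nabla\phi$ almost everywhere. So the marginals determine $m$ and $\nabla\phi$, and then (1.3) determines $\phi_t$. ∎

## 3. The two-point inequality

In Sections 3–5, $V$ and the solution are smooth. Substituting $m=e^{h/\varepsilon-V}$ into the continuity equation gives

$$\mathcal D\phi+\varepsilon\Delta\phi=\varepsilon\nabla V\cdot\nabla\phi,\qquad\mathcal D\phi:=\phi_{tt}+2\nabla\phi\cdot\nabla\phi_t+\nabla^2\phi(\nabla\phi,\nabla\phi).\tag{3.1}$$

Set
$$B=1+D\|\mathrm{Ric}\|_\infty+2\|\nabla V\|_\infty,\qquad\lambda=\|\mathrm{Ric}+\nabla^2V\|_\infty.$$
Along a unit-speed minimizing geodesic $c:[0,r]\to M$ we have $\int_0^r\nabla^2V(\dot c,\dot c)=[\nabla V\cdot\dot c]_0^r$. Therefore

$$\int_0^r(\mathrm{Ric}+\nabla^2V)(\dot c,\dot c)\ge-\min\{B,\lambda r\}.\tag{3.2}$$

For a function $G$ of several real variables, $G'[Y]$ and $G''[Y]$ denote its first and second derivatives in the constant direction $Y$.

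**Lemma 7.** *Fix signs $\iota,\jmath\in\{1,-1\}$ and interior points $(t,x)$, $(s,y)$. Put $r=d(x,y)$ and $z=\phi(s,y)$. Let $G$ be $C^2$ near $(t,s,r,z)$ and nondecreasing in its third variable, with $G_z>0$. Suppose that*
$$(\theta,x',y')\mapsto\phi(t+\theta,x')-G\big(t+\theta,\ s+\iota\theta,\ d(x',y'),\ \phi(s+\iota\theta,y')\big)$$
*has a local maximum at $(0,x,y)$. If $r=0$, assume also that $G_r=0$ at the point and that $\jmath=1$. Put*
$$p=G_r,\qquad q=p/G_z,\qquad\zeta=\phi_t(s,y)+q^2,$$
$$Y=(1,\ \iota,\ p-\iota q,\ \iota\zeta),\qquad N=(0,\ 0,\ 1-\jmath,\ \jmath q).$$
*Then*

$$G''[Y]+\varepsilon G''[N]+\varepsilon p\min\{B,\lambda r\}\ge0.\tag{3.3}$$

*Proof.* Subscripts $1$ and $2$ denote evaluation at $(t,x)$ and $(s,y)$.

Suppose first that $r>0$. Let $c:\mathbb R\to M$ be a unit-speed geodesic with $c(0)=y$ and $c(r)=x$. Let $e_1,\dots,e_n=\dot c$ be a parallel orthonormal frame along it. Since $G$ is nondecreasing in $r$, the local maximum persists if we replace $d(x',y')$ by the length of a smooth variation of $c|_{[0,r]}$ joining $y'$ to $x'$. Thus the cut locus plays no role.

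The first variation of length gives $\nabla\phi_1=pe_n$ and $\nabla\phi_2=qe_n$. We now apply the second derivative test to three kinds of variation.

*Transversal variations.* Keep the times fixed and, for $i<n$, use the curves $a\mapsto\exp_{c(a)}(\theta e_i(a))$. Their lengths satisfy $L_i'(0)=0$ and $\sum_{i<n}L_i''(0)=-\int_0^r\mathrm{Ric}(\dot c,\dot c)$. Since $\nabla\phi_2\cdot e_i=0$, we get
$$\sum_{i<n}\big(\nabla^2\phi_1(e_i,e_i)-G_z\nabla^2\phi_2(e_i,e_i)\big)\le-p\int_0^r\mathrm{Ric}(\dot c,\dot c).$$

*Longitudinal variation.* Keep the times fixed and take $x'=c(r+\theta)$, $y'=c(\jmath\theta)$. The length is $r+(1-\jmath)\theta$, so
$$\nabla^2\phi_1(e_n,e_n)-G_z\nabla^2\phi_2(e_n,e_n)\le G''[N].$$

*Variation along the velocities.* Use the times $t+\theta$ and $s+\iota\theta$, and take $x'=c(r+p\theta)$, $y'=c(\iota q\theta)$. The length is $r+(p-\iota q)\theta$, so
$$\mathcal D\phi_1-G_z\mathcal D\phi_2\le G''[Y].$$

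Add the third inequality to $\varepsilon$ times the first two. By (3.1), the left side of the sum equals $\varepsilon p[\nabla V\cdot\dot c]_0^r$. Now (3.2) gives (3.3).

If $r=0$ and $G_r=0$, varying $x'$ and $y'$ separately shows that $\nabla\phi_1=\nabla\phi_2=0$. Moving $x'=y'$ together gives $\Delta\phi_1-G_z\Delta\phi_2\le0$. Varying $\theta$ alone gives $\mathcal D\phi_1-G_z\mathcal D\phi_2\le G''[Y]$. By (3.1), $G''[Y]\ge0$. This is (3.3), because $p=0$ and $N=0$. ∎

## 4. Gradient bounds and the upper bound on the density

**Lemma 8.** *Let $\varepsilon\le1$ and $\omega>0$.*

**(i)** *Put $\ell=\sqrt\varepsilon/B$. If $|\phi(t,x)-\phi(t,y)|\le\omega$ whenever $|t|\le1$ and $d(x,y)\le\ell$, then $|\nabla\phi(0,\cdot)|\le2\omega/\ell$.*

**(ii)** *Suppose $|\nabla\phi|\le\Lambda$ on $[-2,2]\times M$, and put $\ell=(1+\Lambda^2/\varepsilon)^{-1/2}$. If $|\phi(t+r,x)-\phi(t-r,x)|\le\omega$ whenever $|t|\le1$ and $0\le r\le\ell$, then $|\phi_t(0,\cdot)|\le\omega/\ell$.*

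*Proof.* In both parts we use the barrier
$$\Psi(t,r)=\omega\Big(t^2+\frac{2r}\ell-\frac{r^2}{\ell^2}\Big)\quad\text{on }[-1,1]\times[0,\ell].$$
It is nonnegative and nondecreasing in $r$, and it is at least $\omega$ when $|t|=1$ or $r=\ell$.

(i) Suppose that $\phi(t,x)-\phi(t,y)-\Psi(t,d(x,y))$ has a positive maximum on $\{|t|\le1,\ d(x,y)\le\ell\}$. At that point $|t|<1$ and $0<d(x,y)<\ell$. Apply Lemma 7 with $G=z+\Psi(t,r)$, $\iota=1$ and $\jmath=-1$. Since $p=q$, we obtain
$$0\le\Psi_{tt}+4\varepsilon\Psi_{rr}+\varepsilon B\Psi_r\le\omega\big(2-8B^2+2\sqrt\varepsilon B^2\big)<0,$$
a contradiction. Hence $\phi(0,x)-\phi(0,y)\le2\omega\,d(x,y)/\ell$ whenever $d(x,y)\le\ell$.

(ii) Fix a sign and let $f(t,r,x)=\pm(\phi(t+r,x)-\phi(t-r,x))$. Suppose that $f-\Psi$ has a positive maximum on $[-1,1]\times[0,\ell]\times M$. The maximum is interior, so there $\nabla\phi(t+r,x)=\nabla\phi(t-r,x)=:v$. Subtracting the two copies of (3.1) gives $Lf=0$ at that point, where
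$$L=\partial_t^2+2v\cdot\nabla\partial_t+\nabla^2(\cdot)(v,v)+\varepsilon\Delta.$$
By Cauchy–Schwarz, $(a+v\cdot\xi)^2+\varepsilon|\xi|^2\ge\ell^2a^2$ for all $a$ and $\xi$. So the operator $L'=L-\ell^2\partial_t^2+\ell^2\partial_r^2$ has a nonnegative coefficient matrix, and $L'(f-\Psi)\le0$ at the maximum.

On the other hand, $f_{tt}=f_{rr}$ gives $L'f=0$, while $L'\Psi=-2\omega\ell^2<0$. This is a contradiction. Thus $f(0,r,x)\le2\omega r/\ell$. Divide by $2r$ and let $r\to0$. ∎

For the upper bound on $m$, we move the two times in opposite directions.

**Lemma 9.** *Let $\varepsilon=1$ and $0<\tau_0\le1/3$, and let the solution be defined for $|t|<\tau_0$. Then*
$$h(0,\cdot)\le H:=n\log(1/\tau_0)+C_0+D^2/2+B^2.$$

*Proof.* For $0<\tau\le\tau_0$, put $b(\tau)=1/\tau-\tau_0>0$ and
$$\Psi(\tau,r)=\tfrac12b(\tau)r^2+H\tau-\frac{B^2\tau^2}{\tau_0},\qquad Z=\phi(\tfrac\tau2,x)-\phi(-\tfrac\tau2,y)-\Psi(\tau,d(x,y)).$$
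By (2.1), $Z\le0$ at $\tau=\tau_0$. Since $\phi$ is locally Lipschitz, $\sup_{x,y}Z\le O(\tau)$ as $\tau\to0$. So if $Z$ is positive somewhere, it has a maximum with $0<\tau<\tau_0$.

Apply Lemma 7 there with $G=z+\Psi(t-s,r)$, $\iota=-1$ and $\jmath=1$. Here $p=q=br$, and we obtain
$$0\le4r^2\big(\tfrac12b''+2bb'+b^3\big)-\frac{8B^2}{\tau_0}+Bbr.$$
Since $\tau_0\tau\le1/9$,
$$\tfrac12b''+2bb'+b^3=-\frac{\tau_0}{\tau^2}+\frac{3\tau_0^2}\tau-\tau_0^3\le-\frac{\tau_0}{2\tau^2}.$$
It follows that
$$0\le-2\tau_0\Big(\frac r\tau\Big)^2+B\,\frac r\tau-\frac{8B^2}{\tau_0}\le\frac{B^2}{8\tau_0}-\frac{8B^2}{\tau_0}<0,$$
a contradiction. Hence $Z\le0$.

Given $x_0$, let $v=\nabla\phi(0,x_0)$ and take $x=\exp_{x_0}(\tau v/2)$, $y=\exp_{x_0}(-\tau v/2)$. Dividing $Z\le0$ by $\tau$ and letting $\tau\to0$ gives $\phi_t+|v|^2\le\frac12|v|^2+H$ at $(0,x_0)$. ∎

## 5. A Hölder estimate uniform in $\varepsilon$

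This section is needed only for Theorems 2(b) and 3(b).

**Proposition 10.** *Let $\varepsilon\le1$ and $0<\alpha<1$. Let $\phi$ be a smooth solution on $(-6,6)\times M$ with $|\phi|\le A$ on $[-4,4]\times M$, where $A\ge1$. Then the $C^\alpha$ seminorm of $\phi$ on $[-3,3]\times M$ is at most $C(\alpha,A,\lambda)$.*

The proof uses the two choices of $\iota$ in Lemma 7. One choice confines a maximum point to the region where $\phi_t+|\nabla\phi|^2$ is relatively small. The barrier is designed so that the other choice excludes that region.

Put $\beta=2-\alpha$. For a function $\psi(\tau,r)$, write
$$P=\psi_\tau+\psi_r^2,\qquad S=\psi_{\tau\tau}+2\psi_r\psi_{\tau r}+\psi_r^2\psi_{rr}.$$

**Lemma 11.** *There is a smooth positive function $\psi$ on $(\mathbb R\times[0,\infty))\setminus\{0\}$ such that*

1. $\psi(\rho^\beta\tau,\rho r)=\rho^\alpha\psi(\tau,r)$ *for all $\rho>0$;*
2. $\psi_r\ge0$*, and $\psi_r=0$ when $r=0$;*
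3. $S<0$ *wherever $P=0$.*

*Proof.* We take $\psi=r^\alpha g(\xi)$, with $\xi=\tau r^{-\beta}$ and $g>0$. Writing $j=-g'/g$, we have
$$\psi_r=r^{\alpha-1}g\,(\alpha+\beta\xi j),\qquad P=r^{2\alpha-2}g\,\Pi,\qquad\Pi(\xi,g,j):=g\,(\alpha+\beta\xi j)^2-j.$$

Near $\xi=0$ we use $g_0(\xi)=1-\alpha^2\xi-\frac74(1-\alpha)\alpha^3\xi^2$, and we put $j_0=-g_0'/g_0$. At $(\tau,r)=(0,1)$ this choice gives
$$\psi_\tau=-\alpha^2,\quad\psi_r=\alpha,\quad\psi_{\tau\tau}=-\tfrac72(1-\alpha)\alpha^3,\quad\psi_{\tau r}=2(1-\alpha)\alpha^2,\quad\psi_{rr}=-(1-\alpha)\alpha.$$
So at that point
$$P=0,\qquad P_\tau=\tfrac12(1-\alpha)\alpha^3>0,\qquad S=-\tfrac12(1-\alpha)\alpha^3<0.$$
We can therefore choose $\xi_0>0$ such that, for $0<|\xi|\le2\xi_0$,
$$g_0>0,\qquad\alpha+\beta\xi j_0>0,\qquad\xi\,\Pi(\xi,g_0,j_0)>0,\qquad2\beta|\xi|g_0(\alpha+\beta\xi j_0)<1.$$

Let $j_*=-\alpha/(\beta\xi)$ and $j_\chi=(1-\chi)j_0+\chi j_*$ for $\chi\in[0,1]$. In the same range of $\xi$,
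$$\alpha+\beta\xi j_\chi=(1-\chi)(\alpha+\beta\xi j_0)\ge0,\qquad\partial_j\Pi(\xi,g_0,j_\chi)<0,\qquad\xi(j_*-j_0)<0.$$
Hence $\xi\,\Pi(\xi,g_0,j_\chi)$ increases with $\chi$, and so it is positive. By compactness, on $\xi_0\le|\xi|\le2\xi_0$ this positivity survives a small uniform perturbation of the argument $g_0$.

Now let $\chi(\xi)\in[0,1]$ be smooth, equal to $0$ for $|\xi|\le\xi_0$ and to $1$ for $|\xi|\ge\xi_1$, where $\xi_0<\xi_1<2\xi_0$. Define $j=j_{\chi(\xi)}$ and $g=\exp(-\int_0^\xi j)$.

If $\xi_1$ is close enough to $\xi_0$, then $g$ is as close to $g_0$ on $|\xi|\le\xi_1$ as we wish. Thus $\xi\Pi>0$ for $0<|\xi|\le\xi_1$. For $|\xi|\ge\xi_1$ we have $\xi\Pi=\alpha/\beta$ and $\psi=c_\pm|\tau|^{\alpha/\beta}$ with $c_\pm>0$. So $\psi$ extends smoothly to $\{r=0,\ \tau\ne0\}$, and $P$ vanishes only on $\{\tau=0\}$, where $S<0$. ∎

Set $\psi(0,0)=0$. By homogeneity, $\psi$ is comparable to $|\tau|^{\alpha/\beta}+r^\alpha$. By compactness, there is $c_0>0$ such that

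$$|P|\le c_0\ \Longrightarrow\ S\le-c_0\qquad\text{on }\{\psi=1\}.\tag{5.1}$$

*Proof of Proposition 10.* We will choose $0<\gamma\le1/(16A^2)$ small, and then $K\ge1$ large. All constants, including those in $O(\cdot)$, depend only on $\alpha,A,\lambda$. Define
$$k(s)=\frac{16K}{16-s^2},\qquad\Psi(\tau,r,s)=\psi\big(k(s)^2\tau,\ k(s)r\big),$$
$$G(t,s,r,z)=z+(1-\gamma z^2)\,\Psi(t-s,r,s).$$
The factor $1-\gamma z^2$ plays the role of the term $\gamma u^2$ in Lions' Bernstein argument [L, P]. We claim that
$$Z:=\phi(t,x)-G\big(t,s,d(x,y),\phi(s,y)\big)\le0\qquad\text{for }|t|\le4,\ |s|<4.$$

**Step 1: an interior maximum.** Suppose that $Z$ is positive somewhere. Wherever $Z>0$ we have $0<\Psi\le4A$. If $|t|=4$, then $k^2|t-s|\ge K^2$, so $\Psi>4A$ for large $K$. Also $Z\le0$ when $|s|$ is close to $4$, because $k(s)\to\infty$ and the smooth function $\phi$ is Lipschitz on $[-4,4]\times M$.

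So $Z$ has a positive interior maximum, at which $(t-s,r)\neq(0,0)$. There $G_z=1-2\gamma z\Psi\ge1/2$. Hence Lemma 7 applies with $\jmath=1$ and with either sign $\iota$.

**Step 2: sizes at the maximum.** Put $\rho=\Psi^{1/\alpha}$ and $a=k\rho^{\alpha-1}$. Since $\Psi\le4A$, we have $a\ge ck\ge cK$, and we may assume $a\ge1$.

Note that $k/\rho=a/\Psi$ and $k^2/\rho^\beta=a^2/\Psi$. Also $|k'/k|\le Ck$ and $|(k'/k)'|\le Ck^2$, and the operator $2\tau\partial_\tau+r\partial_r$ preserves the homogeneity of $\psi$. Therefore

$$|\partial_\tau^i\partial_r^j\partial_s^l\Psi|\le C\,a^{2i+j+l}\,\Psi^{1-i-j}\quad(i+j+l\le2),\qquad r\Psi_r\le C\Psi.\tag{5.2}$$

Let $\hat P,\hat S$ be the values of $P,S$ at the point $(k^2\tau/\rho^\beta,\ kr/\rho)$, which lies on $\{\psi=1\}$. By homogeneity,
$$\Psi_\tau+\Psi_r^2=a^2\hat P,\qquad\Psi_{\tau\tau}+2\Psi_r\Psi_{\tau r}+\Psi_r^2\Psi_{rr}=a^4\hat S/\Psi.$$
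The condition $\partial_sZ=0$ reads $G_z\,\phi_t(s,y)=(1-\gamma z^2)(\Psi_\tau-\Psi_s)$. In the notation of Lemma 7, we thus have

$$p=\Psi_r+O(\gamma a),\qquad p-q=O(\gamma\Psi a),\qquad\zeta=a^2\hat P+O(\gamma a^2+a).\tag{5.3}$$

Use the variables $(\tau,r,s,z)$, with $\tau=t-s$. For a direction $(U,\dot z)$ with $U\in\mathbb R^3$,
$$G''[(U,\dot z)]=(1-\gamma z^2)\Psi''[U]-4\gamma z\dot z\,\Psi'[U]-2\gamma\Psi\dot z^2.$$
The direction $N$ has $U=0$, so $G''[N]\le0$. Also $\varepsilon\lambda rp\le C\Psi$ by (5.2). Hence (3.3) gives, for both signs $\iota$,

$$G''[Y]\ge-C\Psi.\tag{5.4}$$

**Step 3: the choice $\iota=1$.** Here $U=(0,p-q,1)$ and $\dot z=\zeta=O(a^2)$. By (5.2) and (5.3),
$$\Psi'[U]=O(\gamma\Psi a^2+\Psi a),\qquad\Psi''[U]=O(\gamma^2\Psi a^4+\Psi a^3).$$
So (5.4) gives $\gamma\zeta^2\le C(\gamma^2a^4+a^3)$. Together with (5.3), this yields

$$\hat P^2\le C\Big(\gamma+\frac1{\gamma a}\Big).\tag{5.5}$$

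**Step 4: the choice $\iota=-1$.** Here $U=(2,p+q,-1)$, $\dot z=-\zeta$ and $p+q=2\Psi_r+O(\gamma a)$. Hence
$$\Psi'[U]=O(a^2),\qquad\Psi''[U]=\frac{4a^4\hat S}\Psi+O\Big(\frac{\gamma a^4}\Psi+a^3\Big).$$
Multiplying (5.4) by $\Psi/a^4$ and using $\Psi\le4A$, we get

$$\hat S\ge-C\Big(\gamma+\frac1a\Big).\tag{5.6}$$

**Step 5: conclusion.** Choose $\gamma$ small and then $K$ large. Since $a\ge cK$, (5.5) and (5.6) contradict (5.1). So $Z\le0$.

For $|t|,|s|\le3$, this gives
$$|\phi(t,x)-\phi(s,y)|\le C\big(|t-s|^{\alpha/(2-\alpha)}+d(x,y)^\alpha\big).$$
Both exponents tend to $1$ as $\alpha\to1$. Since $\alpha<1$ was arbitrary, the proposition follows. ∎

## 6. Proofs of Theorems 1 and 2

### 6.1 The bounds for smooth solutions

Let $V$ and the solution be smooth. Fix $t_0\in(0,T)$ and let $\sigma=\sigma(t_0)$.

First rescale by (1.4) with $\kappa=\varepsilon^{-1/2}$. Lemma 9 with $\tau_0=\sigma/3$ gives $m(t_0,\cdot)\le C\sigma^{-n}$.

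Next rescale instead with $\kappa=\sigma/(6\sqrt\varepsilon)$. The new solution is defined for $|t|<6$, and $\tilde\varepsilon=\sigma^2/36$. By Lemma 5, we may assume $|\tilde\phi|\le A$ for $|t|\le4$.

Apply Lemma 8(i) with $\omega=2A$, centred at each time in $[-2,2]$. It gives $|\nabla\tilde\phi|\le\Lambda:=4AB\tilde\varepsilon^{-1/2}$ on $[-2,2]\times M$. For this $\Lambda$, the length $\ell$ in Lemma 8(ii) is comparable to $\tilde\varepsilon$. Hence
$$|\tilde\phi_t|+|\nabla\tilde\phi|^2\le C\tilde\varepsilon^{-1}\qquad\text{at }t=0.$$
Dividing by $\tilde\varepsilon$ gives $(|\phi_t|+|\nabla\phi|^2)/\varepsilon\le C\sigma^{-4}$ at $t_0$. Since $\log m=h/\varepsilon-V$, the bounds of Theorem 2(a) follow.

If the constants may also depend on $\lambda$ and $\alpha$, Proposition 10 lets us take $\omega=C\ell^\alpha$ in both parts of Lemma 8, with the same two values of $\ell$. Then
$$|\tilde\phi_t|+|\nabla\tilde\phi|^2\le C\tilde\varepsilon^{\alpha-1}\qquad\text{at }t=0.$$
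This gives the bounds of Theorem 2(b), with $\delta=2-2\alpha$.

### 6.2 Proof of Theorem 1 and of Theorem 2(a), (b)

Choose smooth positive probability densities converging weakly to $m_0$ and $m_1$. Choose smooth $V_i\to V$ uniformly, with $\|V_i\|_{W^{1,\infty}}\le C\|V\|_{W^{1,\infty}}$. If $V\in W^{2,\infty}$, require the same bound in $W^{2,\infty}$. Let $(\phi^i,m^i)$ be the smooth solutions quoted in Section 1.4, normalized by $\phi^i(T/2,x_0)=0$.

By Section 6.1, the $\phi^i$ are bounded in $C^1_{\rm loc}(Q)$. In local space-time coordinates, (3.1) has the form
$$a^{kl}(x,\partial\phi)\,\partial_{kl}\phi+b(x,\partial\phi)=0.$$
The $a^{kl}$ are smooth, independent of $V_i$, and uniformly elliptic on bounded sets of gradients. On such sets, $b$ is bounded uniformly in $i$.

The interior gradient Hölder estimate of Ladyzhenskaya and Ural'tseva [GT, Theorem 13.6] depends only on the $C^1$ norm of the solution, the ellipticity, the $C^1$ norm of the $a^{kl}$ and the supremum of $|b|$. It therefore bounds $\phi^i$ in some $C^{1,\theta}$ on each compact subset of $Q$. The linear estimate [GT, Theorem 9.11] then bounds $\phi^i$ in $W^{2,p}_{\rm loc}(Q)$ for all $p<\infty$.

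A subsequence converges in $C^1_{\rm loc}$ to some $\phi\in W^{2,p}_{\rm loc}$. The densities converge locally uniformly to $m=e^{h/\varepsilon-V}>0$, and $(\phi,m)$ is a solution. The uniform Hölder bound in (2.3) shows that its marginals are $m_0$ and $m_1$. Proposition 6 now gives Theorem 1(a) and (c).

By Proposition 6, every solution has marginals and is determined by them. So every solution is a limit of the kind just constructed. Consequently the bounds of Section 6.1, and the local $W^{2,p}$ bounds, hold for all solutions. This proves Theorem 2(a) and (b).

Since $m\in W^{1,p}_{\rm loc}$, we can expand the continuity equation, and (3.1) holds almost everywhere. Suppose $V\in C^{k,\alpha}$ with $k\ge1$, and regard (3.1) as a linear equation for $\phi$. If $\phi\in C^{l,\alpha}_{\rm loc}$ with $1\le l\le k$, its coefficients lie in $C^{l-1,\alpha}_{\rm loc}$. Then $\phi\in C^{l+1,\alpha}_{\rm loc}$ by [GT, Theorem 9.19]. Sobolev embedding starts the induction at $l=1$. This proves Theorem 1(b).

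For (d), the map is a bijection by (a) and Proposition 6. If the marginals converge weakly, the compactness argument above and uniqueness show that the normalized potentials converge in $C^1_{\rm loc}$. So the map is continuous. Since $\mathcal P(M)^2$ is compact, it is a homeomorphism. ∎

### 6.3 Proof of Theorem 2(c)

Here $\phi\in C^2(Q)$ and $m\in C^1(Q)$, and constants may depend on $\varepsilon$ and $T$.

**The exponent $n$.** We use the conservation law of [BP, Lemma 3.2]:
$$\frac d{dt}\int\phi_t\,dm=\int h_t\,dm=\varepsilon\int m_t\,dx=0.$$
It says that $\int\frac12|\nabla\phi|^2dm-\varepsilon\mathcal H(m|\nu)$ is constant in time. The upper bound on $m$ then gives $\int|\nabla\phi|^2dm(t)\le C|\log t|$ for small $t$.

If $m_0=\delta_y$, then (1.2) gives $\int d(x,y)^2dm(t)\le Ct^2|\log t|$. So half of the mass lies in a ball of radius $Ct|\log t|^{1/2}$. This proves the first assertion.

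**The exponent $2$.** Suppose that $\log m\ge-Ct^{-2+\delta}$ near $t=0$. We may assume that $\delta<1$ and that the bound holds on $(0,T/2]$.

Along any integral curve $X$ of $\nabla\phi$, we have $\frac d{dt}\phi(t,X)=\frac12|\dot X|^2+h$. By (2.1),
$$\int_s^{T/2}|\dot X|^2\,dt\le Cs^{-1+\delta}\qquad(s\le T/4).$$
Hence $d(X(s),X(2s))\le Cs^{\delta/2}$. Summing dyadically gives $d(X(2^{-i}t),X(t))\le Ct^{\delta/2}$ for $t\le T/2$, uniformly in $i$ and $X$.

The flow carries $m(2^{-i}t)$ to $m(t)$, and $m(2^{-i}t)\to m_0$. So $m(t)$ is supported within distance $Ct^{\delta/2}$ of $\operatorname{supp}m_0$. Since $m(t)>0$ everywhere, letting $t\to0$ forces $\operatorname{supp}m_0=M$. ∎

## 7. Proof of Theorem 3

**(a)** The lower bound follows from (1.2) and $\mathcal H\ge-\log\nu(M)$. The upper bound is (2.3).

To see that the constant is optimal, take $m_0=m_1=\delta_y$. Let $\mathcal K$ be the kinetic part of the cost of a competitor $(\mu,w)$. By (1.2), $\int d(x,y)^2d\mu(t)\le2T\mathcal K$. With $f=-d(\cdot,y)^2/(2\varepsilon T^2)$, Jensen's inequality gives
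$$\mathcal H(\mu(t)|\nu)\ge\int f\,d\mu(t)-\log\int e^fd\nu\ge-\frac{\mathcal K}{\varepsilon T}+\frac n2|\log\varepsilon|-C.$$
Hence $\mathcal F_\varepsilon(\mu,w)\ge\frac{nT}2\varepsilon|\log\varepsilon|-C\varepsilon$.

Now suppose that one marginal is absolutely continuous, and let $(\mu,w)$ be the Wasserstein geodesic. Then $\mu(t)\ll\nu$ for $0<t<T$ [V, Theorem 8.7]. Put $\rho_\varepsilon=m_\varepsilon e^V$. Testing (1.1) with $\phi_\varepsilon$ and using (2.4) at both ends gives
$$\min\mathcal F_\varepsilon\le\frac{W_2^2(m_0,m_1)}{2T}+\varepsilon\int_0^T\!\!\int\log_+\rho_\varepsilon\,d\mu\,dt.$$
Let $L=|\log\varepsilon|$, and assume $L\ge1$. By Theorem 2(a),
$$\frac1L\int\log_+\rho_\varepsilon(t)\,d\mu(t)\le\frac{\log L}L+C\big(1+|\log\min\{t,T-t\}|\big)\,\mu(t)\{\rho_\varepsilon(t)>L\}.$$
Since $\nu\{\rho_\varepsilon(t)>L\}\le1/L$, the last factor tends to $0$ for each $t\in(0,T)$. Dominated convergence gives the rate $o(\varepsilon|\log\varepsilon|)$.

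**(b)** Let $I\subset(0,T)$ be a compact interval. Rescale around each $t_0\in I$ with a fixed $\kappa\le1$ satisfying $6\kappa\le\operatorname{dist}(I,\{0,T\})$. Lemma 5 and Proposition 10 give a uniform $C^\alpha(I\times M)$ bound for the smooth approximations of Section 6.2. This bound passes to $\phi_\varepsilon$.

By (a), the kinetic energy of $(m_\varepsilon,\nabla\phi_\varepsilon)$ is at most $W_2^2(m_0,m_1)/(2T)+o(1)$. By (1.2) and the Arzelà–Ascoli theorem, a subsequence of $(\phi_\varepsilon,m_\varepsilon)$ converges in the stated sense to some $(\phi,\mu)$. For every partition $(t_i)$ of $[0,T]$,
$$\sum_i\frac{W_2^2(\mu(t_i),\mu(t_{i+1}))}{t_{i+1}-t_i}\le\frac{W_2^2(m_0,m_1)}T.$$
This forces $\mu$ to be a constant-speed geodesic.

Finally, pass to the limit in (2.1), and in (2.2) combined with (1.2). We obtain
$$\phi(t,x)-\phi(s,y)\le\frac{d(x,y)^2}{2(t-s)},\qquad\int\phi(t)\,d\mu(t)-\int\phi(s)\,d\mu(s)\ge\frac{W_2^2(\mu(s),\mu(t))}{2(t-s)}.$$
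So the pair $\phi(s),\phi(t)$ is admissible and optimal in the Kantorovich dual problem. ∎
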